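\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\half}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{\bf The local classification of Lie bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify germs of Lie bialgebroids up to isomorphism, with no regularity
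hypothesis. A complete invariant consists of an integer, a Courant algebroid and
two Dirac structures, whose anchors all vanish at the base point. Every such
datum occurs. At generic points the invariant is a family of quadratic Lie
algebras with two families of Lagrangian subalgebras, and the Lie bialgebroid is
given by a closed formula. We also determine which transitive germs arise from
Poisson actions after multiplication by a symplectic vector space.
\end{abstract}

\section{Introduction}

A Lie bialgebroid \cite{MX} is a pair $(A,A^*)$ of Lie algebroids in duality,
with anchors $\rho$ and $\rho_*$, such that the differential $d_*$ of $A^*$ is a
derivation of the Schouten bracket of $A$. Poisson manifolds and Lie bialgebras
are the basic examples. In response to a question of Drinfel'd, Liu and Xu
\cite[Theorem 2.1]{LX} proved that near a point where $\rho$ has constant rank,
\begin{equation}\label{eq:LX}
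d_*=[\Lambda,\,\cdot\,]+\delta ,
\end{equation}
where $\Lambda$ is a bivector and $\delta$ is a cobracket that is constant along
the leaves of $A$. For transitive $A$ they also wrote down the nonlinear
differential equations that $\Lambda$ must satisfy. These include the classical
dynamical Yang--Baxter equation. Their work does not cover singular points. Even
at regular points, it does not say which solutions exist, or when two solutions
define isomorphic Lie bialgebroids.

Formula (\ref{eq:LX}) was made global for transitive Lie algebroids by Chen and
Liu \cite{CL}; see also \cite{CLL}. Its groupoid counterpart is the Morita
invariance of quasi-Poisson structures \cite{BCLX}. At arbitrary points, the
closest result is that of Bischoff, Bursztyn, Lima and Meinrenken \cite{BBLM}: a
Lie bialgebroid is locally the product of a symplectic factor and a Lie
bialgebroid whose base Poisson structure $\pi$ vanishes at the point. The anchors
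of the second factor need not vanish. For a dynamical $r$-matrix at the origin,
for instance, both anchors are surjective and nothing splits off. Formal dynamical
$r$-matrices were classified, under reductivity hypotheses, by Etingof and
Schiffmann \cite{ES} and by Parmentier and Pujol \cite{PP}, and they are related
to quasi-Poisson homogeneous spaces in \cite{KMST}.

In this paper we classify all germs of Lie bialgebroids (Theorem \ref{thm:main}).
The double $A\oplus A^*$ induces a Courant algebroid $C$ on a slice to
$\im\rho+\im\rho_*$. The Lie algebroids $A$ and $A^*$ induce Dirac structures $P$
and $Q$ on slices to their own leaves. We prove that $C$, $P$, $Q$ and the rank of
$\pi$ at the point determine the germ. There is no compatibility condition between
$P$ and $Q$, and each of them matters only up to its own group of gauge
transformations. This extends (\ref{eq:LX}) to every point and describes all the
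solutions $\Lambda$ up to gauge equivalence (Theorem \ref{thm:form}). On an open
dense set the classification becomes algebraic, and there is an explicit normal
form (Theorem \ref{thm:generic}). In the last section we apply it to the Lie
bialgebroids of Poisson actions.

The result is a reduction to transverse data, in the sense of Weinstein's
splitting theorem \cite{W}, which is the case $A=TM$. Like that theorem, it gives
no information at a point where all the anchors vanish.

Some of our tools are known. Lemma \ref{lem:split} is the splitting theorem for
Courant algebroids and Dirac structures of \cite{BBLM}; see \cite{Lima} for another
direct proof. For Dirac structures in $TM\oplus T^*M$, the uniqueness of the
transverse structure goes back to \cite{DW}. Moser arguments for Lie bialgebroids
appear in \cite{BBLM}, and gauge equivalence is related to flows of sections of a
complement in \cite{SZ}. We were guided by the interpretation of Dirac structures
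as shifted Lagrangians \cite{PS}, although the proofs do not use it.

Let us fix conventions. All objects are smooth germs at a base point, always
denoted by $o$. The base point of a vector space is its origin. A Courant algebroid
$E$ has a metric $\la\cdot,\cdot\ra$, an anchor $\an$ and a bracket. The operators
$\ad x=[x,\cdot\,]$ are derivations of the bracket and of the metric. With
$Df=\an^*df$ we have $\an(Df)=0$, $[Df,x]=0$ and
\begin{equation}\label{eq:courant}
\begin{aligned}
&[x,x']+[x',x]=D\la x,x'\ra,\\
&[fx,x']=f[x,x']-(\an(x')f)\,x+\la x,x'\ra Df .
\end{aligned}
\end{equation}
A Dirac structure is a Lagrangian subbundle that is closed under the bracket. By
\cite{LWX}, a Lie bialgebroid is the same thing as a Courant algebroid
$E=A\oplus B$ with two complementary Dirac structures, where $B=A^*$. For a vector
space $F$ we write $\T F=TF\oplus T^*F$ for the standard Courant algebroid. A linear
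isomorphism $g:F\to F'$ lifts to $\T g:C\times\T F\to C\times\T F'$, acting as the
identity on the Courant algebroid $C$.

\section{Lie bialgebroids at arbitrary points}

Let $e_t$, $0\le t\le1$, be a time-dependent section of $E$ \emph{that vanishes at
$o$}. The equation $\frac{d}{dt}\Phi_tx=[e_t,\Phi_tx]$, with $\Phi_0=\id$, defines
automorphisms $\Phi_t$ of $E$ covering the flow of $-\an(e_t)$. We call $\Phi_t$ an
\emph{inner isotopy} and $\Phi_1$ an \emph{inner automorphism}. If $e_t=\sigma$ is
independent of $t$, we write $\Phi_1=e^{\ad\sigma}$. If $\Phi_t$ and $\Phi'_t$ are
generated by $e_t$ and $e'_t$, then $\Phi_t\Phi'_t$ is generated by
$e_t+\Phi_te'_t$, and $\Phi_t^{-1}$ by $-\Phi_t^{-1}e_t$. The inner automorphisms
thus form a group, which is clearly normal among all automorphisms. The flow of a
section of a Dirac structure preserves that Dirac structure. For a path $g_t$ in
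$GL(F)$ starting at $1$, the isotopy $\T g_t$ is inner.

\begin{defi}
A Courant algebroid, Dirac structure or Lie algebroid is \emph{minimal} if its
anchor vanishes at $o$. Let $C$ be a minimal Courant algebroid. A \emph{gauge
transformation} $C\times\T F\to C\times\T F'$ is the composite of an inner
automorphism and a map $\T g$.

A \emph{transverse datum} $(C,P,Q,k)$ consists of a minimal Courant algebroid $C$
over a base $Z$, minimal Dirac structures $P\subset C\times\T U$ and
$Q\subset C\times\T V$, where $U$ and $V$ are vector spaces, and an integer
$k\ge0$. Two data are \emph{equivalent} if $k=k'$ and there is an isomorphism
$\theta:C\to C'$ such that $(\theta\times\id)P$ is gauge equivalent to $P'$ and
$(\theta\times\id)Q$ is gauge equivalent to $Q'$.
\end{defi}

Each transverse datum has a model. Put $\f d=C_o$. A minimal Dirac structure is
orthogonal to $\im\an^*$ at $o$, and so contains it. Hence
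$P_o=\f l\oplus U^*$ and $Q_o=\f m\oplus V^*$ for Lagrangian subspaces
$\f l,\f m\subset\f d$. Choose a complement $W$ of $\f l+\f m$ in $\f d$, and extend
each $w\in W$ to a section $\hat w$ of $C$ depending linearly on $w$. Let $p_j,q_j$
be coordinates on $\R^{2k}$, and let
\[
F=U\oplus V\oplus W\oplus\R^{2k},\qquad
\sigma(z,u,v,w,p,q)=\hat w(z)+\sum_jp_j\,dq_j .
\]
Then $\sigma$ is a section of $C\times\T F$ that vanishes at $o$. The \emph{model}
is the following pair of Dirac structures in $C\times \T F$:
\begin{equation}\label{eq:model}
A=P\times T(V\oplus W\oplus\R^{2k}),\qquad
B=e^{\ad\sigma}\bigl(Q\times T(U\oplus W\oplus\R^{2k})\bigr).
\end{equation}

Here is our main result.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For every transverse datum, the model (\ref{eq:model}) is a Lie bialgebroid.
Its base Poisson structure has rank $2k$ at $o$.
\item Every germ of a Lie bialgebroid is isomorphic to a model.
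\item Two models are isomorphic if and only if their transverse data are
equivalent.
\end{enumerate}
\end{thm}

The proof has three steps. We first attach a transverse part to a single Dirac
structure. We then find a normal form for the pair $(A_o,B_o)$ in the fibre at $o$.
Finally, a Moser argument shows that the pair $(A,B)$ carries no further
information.

A \emph{pivot} in $E$ is a pair $(y,s)$, consisting of a function and a section,
such that
\[
y(o)=0,\qquad \la s,s\ra=0,\qquad \an(s)y=1 .
\]

\begin{lem}\label{lem:split}
\begin{enumerate}
\item A pivot determines, in a natural way, a decomposition $E=E'\times\T\R$ in
which $y$ is the coordinate on $\R$ and $s=\partial_y$. A Dirac structure containing
$s$ has the form $L'\times T\R$.
\item For every Dirac structure $L\subset E$ there is an isomorphism
$E\cong C\times\T U\times\T H$ that takes $L$ to $P\times TH$, with $C$ and
$P\subset C\times\T U$ minimal.
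\end{enumerate}
\end{lem}

\begin{proof}
(1) The flow of $\an(s)$ identifies the base with $\{y=0\}\times\R$. The sections $s$
and $Dy$ span a hyperbolic plane, and $[s,s]=[s,Dy]=0$. So $\ad s$ is a connection
along $\partial_y$ on the orthogonal complement of this plane. Its parallel sections
are the sections of a bundle $E'$ over $\{y=0\}$. By (\ref{eq:courant}) they commute
with $s$ and $Dy$ on both sides. Their products are independent of $y$, and their
anchors annihilate $y$ and commute with $\partial_y$. The bracket of two of them is
parallel by the Jacobi identity, and is orthogonal to $s$ and $Dy$ by invariance of
the metric. Hence $E'$ is a Courant algebroid and $E=E'\times\T\R$. If
$s\in\Gamma(L)$, then $L\subset s^\perp$ and $\ad s$ preserves $L$. This gives
$L=L'\times T\R$.

(2) A section of $L$ with nonzero anchor at $o$ is part of a pivot. Applying (1)
repeatedly gives $E=E_1\times\T H$ and $L=P\times TH$ with $P$ minimal. If $E_1$ is
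not minimal, choose a section $x$ of $E_1$ and a function $y$ with $y(o)=0$ and
$\an(x)y=1$. Then $(y,\,x-\half\la x,x\ra Dy)$ is a pivot. We apply (1) and repeat
until the remaining factor is minimal.
\end{proof}

\begin{lem}\label{lem:pivot}
Two pivots $(y,s)$ and $(y',s')$ with $(\an(s)y')(o)>0$ are related by an inner
automorphism.
\end{lem}

\begin{proof}
Put $y_t=(1-t)y+ty'$. The section $e_t=(y'-y)(\an(s)y_t)^{-1}s$ vanishes at $o$ and
satisfies $\an(e_t)y_t=\dot y_t$, so its flow carries $y$ to $y_t$. We may therefore
assume that $y=y'$.

Put $x_t=(1-t)s+ts'$ and $s_t=x_t-\half\la x_t,x_t\ra Dy$. Then $(y,s_t)$ is a path
of pivots from $(y,s)$ to $(y,s')$. Define a new section $e_t$ by
\[
[s_t,e_t]=-\dot s_t,\qquad e_t|_{y=0}=0 .
\]
This is a linear ordinary differential equation along $\an(s_t)$. We have
\[
\an(s_t)\la e_t,s_t\ra=-\la\dot s_t,s_t\ra=0,\qquad
\an(s_t)\la e_t,Dy\ra=-\la\dot s_t,Dy\ra=0 .
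\]
Thus $\la e_t,s_t\ra=0$ and $\an(e_t)y=0$. By (\ref{eq:courant}),
$[e_t,s_t]=\dot s_t$. So the flow of $e_t$ fixes $y$ and carries $s$ to $s_t$.
\end{proof}

\begin{pro}\label{pro:part}
Let $C$ and $C'$ be minimal Courant algebroids.
\begin{enumerate}
\item Every isomorphism $\Theta:C\times\T F\to C'\times\T F'$ has the form
$\Phi\circ(\theta\times\id)$, where $\theta:C\to C'$ is an isomorphism and $\Phi$ is
a gauge transformation.
\item Every Dirac structure $L\subset C\times\T F$ is gauge equivalent to
$P\times TH$ for some minimal $P\subset C\times\T U$. This $P$ is unique up to gauge
equivalence.
\end{enumerate}
\end{pro}

We call $P$ the \emph{transverse part} of $L$. Together with $\dim F$, it determines
$L$ up to gauge equivalence.

\begin{proof}
(1) The differential at $o$ of the base map of $\Theta$ takes $F=\im\an_o$ onto $F'$.
After composing with a linear map, we may assume that $F=F'=\R^r$ and that this
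differential is the identity on $F$. There is nothing to prove if $r=0$. Otherwise,
Lemma \ref{lem:pivot} gives an inner automorphism $\Phi$ that takes
$(y_r,\partial_{y_r})$ to its image under $\Theta$. By Lemma \ref{lem:split}(1),
$\Phi^{-1}\Theta=\Theta'\times\id_{\T\R}$. The claim follows by induction on $r$.

(2) Existence follows from Lemma \ref{lem:split}(2) and part (1). For uniqueness,
note that $\dim H$ is the rank of the anchor of $L$ at $o$. So we may suppose that
$F=U\oplus H$ and that a gauge transformation $\Phi$ takes $P\times TH$ to
$P'\times TH$.

Write $\Phi=\T g_0\circ\Phi_1$, where $\Phi_t$ is an inner isotopy covering $\phi_t$.
Let $h_t=d_o\phi_t|_F$ and $\Psi_t=\T h_t^{-1}\circ\Phi_t$. Then
$\Phi=\T g\circ\Psi_1$ with $g=g_0h_1$, and the base maps $\psi_t$ of the inner
isotopy $\Psi_t$ satisfy $d_o\psi_t|_F=\id$. The map $g$ preserves $H$. If $\bar g$
is the induced map on $U=F/H$, then
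\[
\T g^{-1}(P'\times TH)=(\T\bar g^{-1}P')\times TH .
\]
After replacing $P'$ by $\T\bar g^{-1}P'$, we may therefore assume that $g=1$.

Let $X=Z\times U\times\{0\}$. Since $d_o\psi_t$ preserves $H$, the submanifold
$\psi_t(X)$ is the graph of a map $f_t:X\to H$, with $f_0=0$ and $f_t(o)=0$. Regard
$\dot f_t$ as a section of $TH$. Its flow preserves $P'\times TH$ and covers
$(x,y)\mapsto(x,y-f_t(x))$. After composing $\Psi_t$ with this flow, we may assume
that $\psi_t(X)=X$ for all $t$.

The generator $e_t$ of $\Psi_t$ now has its anchor tangent to $X$, and $\Psi_t$ acts on
\[
\an^{-1}(TX)/\an^{-1}(TX)^\perp=C\times\T U .
\]
Restriction to $X$, followed by projection to this quotient, preserves brackets of
sections whose anchors are tangent to $X$. This follows from (\ref{eq:courant}); it
is the pull-back construction of \cite{LBM}. The induced isotopy of $C\times\T U$ is
therefore generated by the class of $e_t$, and so it is inner. At time one it takes
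$P$ to $P'$.
\end{proof}

We now turn to the fibre $E_o=\f d\oplus F\oplus F^*$ of $E=C\times\T F$. Put
\[
I=\im\an_o^*=F^*,\qquad K=\ker\an_o=I^\perp,\qquad K/I=\f d .
\]
Let $G$ be the group of isometries of $E_o$ that preserve $I$ and induce the identity
on $\f d$. If $f(o)=0$, then by (\ref{eq:courant}) the operator $\ad(fx)$ acts on
$E_o$ by
\begin{equation}\label{eq:ado}
x'\longmapsto \la x,x'\ra Df-\la Df,x'\ra x .
\end{equation}
This maps $K$ into $I$. It follows that $\Phi_o\in G$ for every gauge transformation
$\Phi$ of $E$.

For a Lagrangian subspace $L\subset E_o$, let $\bar L\subset\f d$ be the image of
$L\cap K$. The subspace $\bar L$ and the number $\dim(L\cap I)$ are invariant under
$G$. For the fibre of $P\times TH$ they are $\f l$ and $\dim U$.

If $E_o=A_o\oplus B_o$ with both summands Lagrangian, write $\mu=\mu_A+\mu_B$ and set
\[
\omega(\mu,\nu)=\la\mu_A,\nu_B\ra,\qquad \mu,\nu\in I .
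\]
This form is skew because $I$ is isotropic. For a Lie bialgebroid we have
$\omega(Df,Df')=\la\rho_*^*df,\rho^*df'\ra$, which is the base Poisson bracket up to
sign. So $\omega$ and $\pi_o$ have the same rank.

\begin{lem}\label{lem:linear}
Let $A_o,B_o$ be complementary Lagrangian subspaces. Put $\f l=\bar A_o$,
$\f m=\bar B_o$, $u=\dim(A_o\cap I)$ and $v=\dim(B_o\cap I)$, and let $2k$ be the
rank of $\omega$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:dim}
\dim F=u+v+\dim(\f l\cap\f m)+2k .
\end{equation}
\item $G$ acts transitively on the complementary pairs with given $\f l,\f m,u,v$.
\item Every element of $GL(A_o\cap I)\times GL(B_o\cap I)$ is induced by an element of
$G$ that preserves $A_o$ and $B_o$.
\end{enumerate}
\end{lem}

\begin{proof}
The radical of $\omega$ is $R=\{\mu\in I:\mu_A\in K\}$. Consider the map
$R\to\f l\cap\f m$ given by $\mu\mapsto[\mu_A]=-[\mu_B]$. It is onto: if
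$a\in A_o\cap K$ and $b\in B_o\cap K$ have the same class, then $a-b\in R$ is a
preimage of that class. Its kernel is $(A_o\cap I)\oplus(B_o\cap I)$. This proves (1).

Fix a basis $l_i,m_i,c_j,w_j$ of $\f d$, chosen in terms of $(\f l,\f m)$ alone, with
the following properties. The only nonzero products are
$\la l_i,m_i\ra=\la c_j,w_j\ra=1$. The $l_i,c_j$ span $\f l$, and the $m_i,c_j$ span
$\f m$. Lift $l_i,c_j$ to $\tilde l_i,a_j\in A_o\cap K$, and lift $m_i,c_j$ to
$\tilde m_i,b_j\in B_o\cap K$. Choose bases $x_p$ of $A_o\cap I$ and $y_q$ of
$B_o\cap I$, and a symplectic basis $\mu_r$ of a complement of $R$ in $I$. Then
$x_p,\ y_q,\ a_j-b_j,\ \mu_r$ is a basis of $I$.

The vectors $\tilde l_i,\tilde m_i,(\mu_r)_A,(\mu_r)_B$ form a basis of a nondegenerate
subspace, and their Gram matrix is a standard one. The orthogonal complement of this
subspace is $A_2\oplus B_2$, where $A_2\subset A_o$ and $B_2\subset B_o$ are in
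duality. By (1), both have dimension $u+v+2\dim(\f l\cap\f m)$. The vectors $x_p,a_j$
lie in $A_2$, the vectors $y_q,b_j$ lie in $B_2$, and these two sets are orthogonal to
each other. We can therefore complete them to dual bases
\[
(x_p,\,a_j,\,y_q^*,\,b_j^*)\ \text{ of }A_2,\qquad
(x_p^*,\,a_j^*,\,y_q,\,b_j)\ \text{ of }B_2 .
\]
The vectors $a_j^*+b_j^*$ are orthogonal to $I$. Their classes in $\f d$ span an
isotropic subspace, are orthogonal to all $l_i,m_i$, and are dual to the $c_j$. These
classes therefore equal $w_j+\sum_ht_{jh}c_h$ for a skew matrix $t$. Replace $a_j^*$ by
$a_j^*-\half\sum_ht_{jh}b_h$, and $b_j^*$ by $b_j^*-\half\sum_ht_{jh}a_h$. The bases
remain dual, and the class of $a_j^*+b_j^*$ becomes $w_j$.

In the resulting basis of $E_o$, the metric, the subspaces $A_o,B_o,I$ and the
projection $K\to\f d$ have expressions that depend only on $\f l,\f m,u,v$. So the
linear map matching two such bases lies in $G$. This proves (2). It also proves (3),
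because the bases $x_p$ and $y_q$ were arbitrary.
\end{proof}

The kernel of the action of $G$ on $E_o/K=F$ is unipotent. It equals $\exp\f n$, where
$\f n=I\wedge K$ is spanned by the maps (\ref{eq:ado}) with $x(o)\in K$. Each
$\gamma\in G$ can thus be written uniquely, and smoothly in $\gamma$, as
\begin{equation}\label{eq:G}
\gamma=(\T g)_o\exp n,\qquad g\in GL(F),\quad n\in\f n .
\end{equation}

\begin{lem}\label{lem:lift}
Let $\Psi$ be a gauge transformation of $E$, and let $\gamma_t$ be a smooth path in $G$
from $1$ to $\Psi_o$. Then $\Psi=\Psi_1$ for an inner isotopy $\Psi_t$ with
$(\Psi_t)_o=\gamma_t$.
\end{lem}

\begin{proof}
By (\ref{eq:ado}), there is a linear map $n\mapsto\sigma(n)$ from $\f n$ to sections
vanishing at $o$ such that $\ad\sigma(n)$ acts on $E_o$ as $n$. For $\gamma$ as in
(\ref{eq:G}), put $S(\gamma)=\T g\circ e^{\ad\sigma(n)}$. Then $S(\gamma)_o=\gamma$ and
$S(1)=\id$. If $\sigma_t$ is a smooth path of sections vanishing at $o$ with
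$\sigma_0=0$, then $e^{\ad\sigma_t}$ is an inner isotopy. Indeed, by Duhamel's formula
it is generated by $\int_0^1e^{r\ad\sigma_t}\dot\sigma_t\,dr$. Hence $S$ takes smooth
paths starting at $1$ to inner isotopies.

Write $\Psi=\T g\circ\Phi$ with $\Phi$ inner. Both $\Psi_o$ and $\Phi_o$ lie in the
identity component of $G$, so $\det g>0$ and $\Psi$ is inner. Choose any inner isotopy
$\Psi'_t$ ending at $\Psi$, and put
$\Psi_t=S\bigl(\gamma_t(\Psi'_t)_o^{-1}\bigr)\circ\Psi'_t$.
\end{proof}

The next statement is the key step. Note that an arbitrary isotopy from $B$ to $B'$
need not stay transverse to $A$.

\begin{thm}\label{thm:rigid}
Let $A=P\times TH\subset C\times\T(U\oplus H)$, with $C$ and $P$ minimal. Let $B$ and
$B'$ be Dirac structures complementary to $A$. If $B$ and $B'$ are gauge equivalent,
then $B'=\T r\circ\Theta\,(B)$, where $r\in GL(H)$ and $\Theta$ is the time-one flow of
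a time-dependent section of $A$ vanishing at $o$. In particular, the Lie bialgebroids
$(A,B)$ and $(A,B')$ are isomorphic.
\end{thm}

\begin{proof}
For a Dirac structure $L$, let $G_L\subset G$ be the stabilizer of $L_o$ and let $G_L^0$
be its identity component. We first prove the following claim.

\emph{If $\gamma\in G_L$ has positive determinant on $L_o\cap I$, then there is a gauge
transformation $R$ preserving $L$ with $\gamma\in R_oG_L^0$. For $L=A$ one can take
$R=\T r$ with $r\in GL(H)$.}

By Proposition \ref{pro:part}(2), it is enough to treat $L=P\times TH$. Then
$L_o=\f l\oplus H\oplus U^*$. Write $\gamma$ as in (\ref{eq:G}). The map $g$ preserves
$H=\an(L_o)$, so $(\T g)_o\in G_L$ and hence $\exp n\in G_L$. Since $n$ is a polynomial
in $\exp n$, we get $\exp tn\in G_L$ for all $t$. By hypothesis, $g$ has positive
determinant on $F/H$. So $g$ can be joined to $\id_U\times g|_H$ within the stabilizer of
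$H$. Taking $r=g|_H$ proves the claim.

Now let $B'=\Psi B$ for a gauge transformation $\Psi$. By Lemma \ref{lem:linear}(2),
there is $\alpha\in G_A$ with $\alpha B_o=B'_o$. Thus $\Psi_o=\alpha\beta$ with
$\beta\in G_B$. We may replace $(\alpha,\beta)$ by $(\alpha\kappa,\kappa^{-1}\beta)$ for
any $\kappa\in G_A\cap G_B$. By Lemma \ref{lem:linear}(3), we can arrange in this way that
$\alpha$ has positive determinant on $A_o\cap I$ and that $\beta$ has positive determinant
on $B_o\cap I$. The claim then gives $r\in GL(H)$ and a gauge transformation $R$ preserving
$B$ such that $\Psi'=\T r^{-1}\circ\Psi\circ R^{-1}$ satisfies $\Psi'_o\in G_A^0G_B^0$.

Choose smooth paths $\alpha_t$ in $G_A$ and $\beta_t$ in $G_B$, starting at $1$, with
$\alpha_1\beta_1=\Psi'_o$. By Lemma \ref{lem:lift}, there is an inner isotopy $\Psi'_t$
ending at $\Psi'$ with $(\Psi'_t)_o=\alpha_t\beta_t$. The Dirac structure $B_t=\Psi'_tB$
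has fibre $\alpha_tB_o$ at $o$, and this is complementary to $\alpha_tA_o=A_o$. Hence
$E=A\oplus B_t$ on a neighbourhood of $o$, for all $t\in[0,1]$.

Decompose the generator of $\Psi'_t$ accordingly as $a_t+b_t$. Both terms vanish at $o$.
Let $\Theta_t$ be the flow of $a_t$. The isotopy $(\Psi'_t)^{-1}\Theta_t$ is generated by
$-(\Psi'_t)^{-1}b_t\in\Gamma(B)$, so it preserves $B$. We conclude that
$\Theta_1B=\Psi'B=\T r^{-1}B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\eta\in W$, let $\partial_\eta$ be the corresponding constant vector field. For
$\xi\in\f d$, put $\xi^\flat=\la\xi,\cdot\,\ra|_W\in W^*$. By (\ref{eq:ado}), the section
$\sigma$ in (\ref{eq:model}) acts on $E_o$ by
\[
\partial_\eta\mapsto-\eta,\qquad \xi\mapsto\xi^\flat,\qquad
\partial_{p_j}\mapsto-dq_j,\qquad \partial_{q_j}\mapsto dp_j ,
\]
and by zero on $U$, $V$ and $F^*$. Therefore $B_o$ is the direct sum of $U\oplus V^*$, the
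graph of a symplectic form on $\R^{2k}$, and the space
\[
\{\partial_\eta+(\xi-\eta)+(\xi-\half\eta)^\flat:\ \xi\in\f m,\ \eta\in W\}.
\]
On the other hand, $A_o=U^*\oplus V\oplus\R^{2k}\oplus\f l\oplus\{\partial_\eta\}$. An
element of the displayed space lies in $A_o$ only if $\xi-\eta\in\f l$ and
$(\xi-\half\eta)^\flat=0$. The first condition forces $\eta=0$ and
$\xi\in\f l\cap\f m=(\f l+\f m)^\perp$. The second then gives $\xi=0$. So
$A_o\cap B_o=0$, and the model is a Lie bialgebroid. Since
$\dim W=\dim(\f l\cap\f m)$, Equation (\ref{eq:dim}) shows that $\pi_o$ has rank $2k$.
This proves (1).

Given any germ $E=A\oplus B$, use Lemma \ref{lem:split} to identify $E$ with
$C\times\T F$, where $C$ is minimal. Let $P$ and $Q$ be the transverse parts of $A$ and $B$,
and let $2k$ be the rank of $\pi_o$. By Proposition \ref{pro:part}, the equivalence class of
$(C,P,Q,k)$ depends only on the isomorphism class of the germ. For a model, this
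construction returns the datum we started from.

To prove (2) and (3), it remains to show that two germs $(A,B)$ and $(A',B')$ with
equivalent data are isomorphic. Use $\theta$ to identify $C$ with $C'$. Equation
(\ref{eq:dim}) gives $\dim F=\dim F'$. Hence $A$ is gauge equivalent to $A'$, and $B$ to
$B'$. After applying a gauge transformation to each pair, we may assume that
$A=A'=P\times TH$. Theorem \ref{thm:rigid} now completes the proof.
\end{proof}

Since $\sum p_j\,dq_j$ is a section of the factor $\T\R^{2k}$, the model of $(C,P,Q,k)$ is
the product of the model of $(C,P,Q,0)$ with the symplectic Lie bialgebroid
$(T\R^{2k},T^*\R^{2k})$. This is the local splitting of \cite{BBLM}.

We next express the theorem in terms of $d_*$. We use the following facts from
\cite{Roy,ILX}. A \emph{quasi-Lie bialgebroid} structure on a Lie algebroid $A$ consists of a
degree one derivation $\delta$ of the Gerstenhaber algebra $\Gamma(\wedge^\bullet A)$ and an
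element $\varphi\in\Gamma(\wedge^3A)$, such that $\delta^2=[\varphi,\cdot\,]$ and
$\delta\varphi=0$. Such structures correspond to Courant algebroids (their \emph{doubles})
that contain $A$ as a Dirac structure, together with a Lagrangian complement of $A$. The
complement is Dirac exactly when $\varphi=0$. The other Lagrangian complements are the graphs
of elements $\Lambda\in\Gamma(\wedge^2A)$, and they give the structures
\[
\bigl(\delta+[\Lambda,\cdot\,],\ \ \varphi+\delta\Lambda+\half[\Lambda,\Lambda]\bigr).
\]

\begin{thm}\label{thm:form}
Let $A=P\times TH$ be a Lie algebroid with $P$ minimal. Extend derivations of
$\Gamma(\wedge^\bullet P)$ to $\Gamma(\wedge^\bullet A)$ by letting them annihilate the
coordinates $y_i$ on $H$ and the vector fields $\partial_{y_i}$.
\begin{enumerate}
\item The Lie bialgebroid structures on $A$ are exactly the operators
$d_*=[\Lambda,\cdot\,]+\delta$, where $(P,\delta,\varphi)$ is a quasi-Lie bialgebroid and
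$\Lambda\in\Gamma(\wedge^2A)$ satisfies
\begin{equation}\label{eq:MC}
\varphi+\delta\Lambda+\half[\Lambda,\Lambda]=0 .
\end{equation}
The pair $(\Lambda,\delta)$ is unique up to
$(\Lambda,\delta)\mapsto(\Lambda+r,\delta-[r,\cdot\,])$ with $r\in\Gamma(\wedge^2P)$.
\item Fix $(P,\delta,\varphi)$ and write its double as $C\times\T U$ with $C$ minimal. Let
$\mathcal G_A$ be the group generated by $GL(H)$ and the flows of sections of $A$ that vanish
at $o$. Then the solutions of (\ref{eq:MC}) modulo $\mathcal G_A$ are in bijection with the
gauge classes of minimal Dirac structures $Q\subset C\times\T V$, with $V$ arbitrary, for which
\[
\dim H-\dim V-\dim(\f l\cap\f m)
\]
is even and nonnegative.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply Lemma \ref{lem:split}(1) successively to the pivots $(y_i,\partial_{y_i})$ in the
double of $(A,A^*)$. This writes the double as $E_1\times\T H$, with $P\subset E_1$. A
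Lagrangian complement $P^c$ of $P$ defines $(\delta,\varphi)$, and the complement
$P^c\times T^*H$ of $A$ defines its extension. The graph of $\Lambda$ over $P^c\times T^*H$ is
Dirac exactly when (\ref{eq:MC}) holds. This gives both directions. If two pairs define the
same $d_*$, then the difference of their bivectors commutes with all $y_i$ and
$\partial_{y_i}$. It therefore lies in $\Gamma(\wedge^2P)$.

(2) The solutions are the Dirac complements $B$ of $A$ in $C\times\T(U\oplus H)$, and
$\mathcal G_A$ acts on them. Send $B$ to its transverse part $Q$. The numerical condition is
(\ref{eq:dim}). The map is injective on orbits by Theorem \ref{thm:rigid}, and it is surjective
by Theorem \ref{thm:main}(1).
\end{proof}

By Lemma \ref{lem:split}, the hypothesis on $A$ holds at every point of every Lie bialgebroid.
The regular case of \cite{LX} is the one in which the anchor of $P$ vanishes identically. There,
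the action of $\delta$ on functions is moved into $\Lambda$, which is why their $\Lambda$ takes
values in a bundle larger than $\wedge^2A$. Part (1) follows quickly from known splitting
results; the substance is in part (2).

\section{Generic Lie bialgebroids}

We call a point \emph{generic} if $\rho$, $\rho_*$ and $\rho+\rho_*$ have constant rank near it.
In any Lie bialgebroid the generic points form an open dense set. At such points the transverse
datum is algebraic.

\begin{thm}\label{thm:generic}
A germ of a Lie bialgebroid at a generic point is determined by the following data, all of
which can be prescribed freely:
\begin{itemize}
\item a smooth family $\f d_z$, $z\in Z$, of quadratic Lie algebra structures on a vector space
$\f d$ with a fixed metric;
\item smooth families of Lagrangian subalgebras $\f l_{z,u}\subset\f d_z$ and
$\f m_{z,v}\subset\f d_z$, where $u\in U$ and $v\in V$;
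\item an integer $k\ge0$.
\end{itemize}
Two germs are isomorphic if and only if they have the same $k$ and their families are related by
a composite of the following operations:
\begin{enumerate}
\item[(a)] an isomorphism of the families $\f d_z$, covering a diffeomorphism of $Z$;
\item[(b)] reparametrizations of $Z\times U$ and $Z\times V$ that cover the identity of $Z$;
\item[(c)] the substitutions $\f l_{z,u}\mapsto e^{\ad\zeta(z,u)}\f l_{z,u}$ and
$\f m_{z,v}\mapsto e^{\ad\zeta'(z,v)}\f m_{z,v}$, where $\zeta$ and $\zeta'$ are $\f d$-valued
functions vanishing at $o$.
\end{enumerate}
Let $W$ be a complement of $\f l_o+\f m_o$ in $\f d$. The germ is the product of
$(T\R^{2k},T^*\R^{2k})$ with the following Lie bialgebroid over $Z\times U\times V\times W$:
\begin{equation}\label{eq:closed}
\begin{aligned}
A&=T^*U\oplus TV\oplus TW\oplus\f l_{z,u},\\
A^*&=TU\oplus T^*V\oplus
\bigl\{\partial_\eta+e^{N}\xi-f_1(N)\eta+\bigl(f_1(N)\xi-f_2(N)\eta\bigr)^\flat\bigr\}.
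\end{aligned}
\end{equation}
Here $\xi$ ranges over $\f m_{z,v}$ and $\eta$ over $W$, the operator $N$ is $\ad w$ in $\f d_z$,
and
\[
f_1(t)=\frac{e^t-1}{t},\qquad f_2(t)=\frac{e^t-1-t}{t^2}.
\]
\end{thm}

\begin{proof}
The point is generic exactly when the anchors of $C$, $P$ and $Q$ vanish identically. By
(\ref{eq:courant}), $C$ is then a family of quadratic Lie algebras, and we may trivialize its
metric. In $C\times\T U$ we have $\ker\an=\f d\oplus T^*U$, and modulo $T^*U$ the bracket on
$\ker\an$ is the pointwise one. So the Dirac structures with zero anchor are the bundles
$P=\f l_{z,u}\oplus T^*U$, where each $\f l_{z,u}$ is a Lagrangian subalgebra. The same holds
for $Q$.

We must show that gauge transformations act by (b) and (c). Let $\Phi_t$ be generated by $e_t$,
and let $\Phi'_t$ be the flow of the $TU$-component of $e_t$. The isotopy $\Phi'_t$ acts by (b).
The isotopy $(\Phi'_t)^{-1}\Phi_t$ is generated by a section of $\ker\an$, whose
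$\f d$-component we call $\xi_t$. It acts on $\ker\an/T^*U$ as the pointwise flow of $\ad\xi_t$.
This flow is $e^{\ad\zeta_t}$, where
\[
f_1(\ad\zeta_t)\,\dot\zeta_t=\xi_t,\qquad \zeta_0=0 .
\]
At $o$ the solution is zero, so near $o$ it exists up to time one.

Conversely, (c) is induced by the inner automorphism $e^{\ad\zeta}$. For a reparametrization
$(z,u)\mapsto(z,\phi(z,u))$, composition with a linear map reduces us to the case
$\partial_u\phi(o)=\id$. Then $(1-t)u+t\phi(z,u)$ is the flow of a time-dependent section of $TU$
that vanishes at $o$.

Finally, take $\hat w=w$ and $k=0$ in (\ref{eq:model}). Since $\an(\sigma)=0$, the operator
$\ad\sigma$ is a bundle map. It sends $\partial_\eta$ to $-\eta$ and $\xi\in\f d$ to
$N\xi+\xi^\flat$, and it vanishes on $\T U$, $\T V$ and $T^*W$. Summing the exponential series
gives (\ref{eq:closed}). The theorem now follows from Theorem \ref{thm:main}.
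\end{proof}

If $\rho$ is onto at $o$, then $Z$ is a point and $U=0$. The transitive germs are therefore
classified by a quadratic Lie algebra $\f d$, a Lagrangian subalgebra $\f g=\f l$, the gauge
class of a minimal Dirac structure $Q\subset\f d\times\T V$, and $k$, taken up to isomorphisms of
$(\f d,\f g)$. If $\rho_*$ is also onto, then $V=0$ and no functional parameter remains.

\begin{cor}\label{cor:bitrans}
Germs of Lie bialgebroids with both anchors surjective are classified by the isomorphism class of
a triple $(\f d,\f l,\f m)$, consisting of a quadratic Lie algebra and two Lagrangian subalgebras,
together with an integer $k\ge0$. The base has dimension $\dim(\f l\cap\f m)+2k$. Each such germ
is isomorphic to a real analytic one. It is determined by the values at $o$ of the two anchors and
of the structure functions of $A$ and $A^*$ in any pair of dual frames.
\end{cor}

\begin{proof}
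The classification is Theorem \ref{thm:generic} with $Z$, $U$ and $V$ reduced to points, and the
model (\ref{eq:closed}) is analytic. The values of the anchors at $o$ determine $I$, $K$, $\f l$,
$\f m$ and $k$. For sections of $\ker\an$, the terms of the bracket that involve derivatives of the
coefficients lie in $\im\an^*$, by (\ref{eq:courant}). So the bracket of $\f d=K/I$ is determined
by the structure functions at $o$.
\end{proof}

\begin{rmk}
The Lie bialgebroid of a classical dynamical $r$-matrix has both anchors surjective
\cite[Section 4]{LX}. By Theorem \ref{thm:form}(2), for fixed $\varphi$ such a germ is determined
up to $\mathcal G_A$ by $\Lambda(o)$. This should be compared with \cite[Theorem 1]{ES}. That
theorem uses gauge transformations that fix the base, and it needs an invariant complement to the
dynamical subalgebra. No complement is needed here, because $\mathcal G_A$ moves the base.
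\end{rmk}

\section{Applications}

Let $A=\f g\times TM$ and $d_*=[\Lambda,\cdot\,]+\delta$. Suppose that the component $\tau$ of
$\Lambda$ in $\wedge^2\f g$ vanishes. By \cite[Theorem 4.1]{LX}, this is the case in which $\delta$
is a Lie bialgebra structure and $A^*$ is Lu's Lie algebroid \cite{Lu} of a Poisson action of
$\f g^*$ on $M$. We say that a germ \emph{comes from a Poisson action} if it is isomorphic to one
of this kind. Liu and Xu treat these germs and the dynamical $r$-matrices as two separate special
cases. It turns out that, up to a symplectic factor, the only obstruction to removing $\tau$ is
algebraic.

\begin{thm}\label{thm:Lu}
Let $(A,A^*)$ be a transitive germ with transverse datum $(\f d,\f g,Q,k)$, and let $n=\dim\f g$.
The following are equivalent:
\begin{enumerate}
\item $\f g$ has a complement in $\f d$ that is a Lagrangian subalgebra;
\item the product of $(A,A^*)$ with $(T\R^{2n},T^*\R^{2n})$ comes from a Poisson action;
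\item for some $j\ge0$, the product of $(A,A^*)$ with $(T\R^{2j},T^*\R^{2j})$ comes from a Poisson
action.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3). Assume (3). The symplectic factor does not change $(\f d,\f g)$. By
Theorem \ref{thm:form}(1), the pair $(\Lambda,\delta)$ with $\tau=0$ comes from a Lagrangian
complement of $\f g$ in $\f d$, for which
$\varphi=-\delta\Lambda-\half[\Lambda,\Lambda]\in\wedge^3\f g$. When $\tau=0$, the right-hand side
has no component in $\wedge^3\f g$. So $\varphi=0$, and the complement is a subalgebra. This is (1).

Assume (1), and call the complement $\f h$. The model of $(\f d,\f h,Q,0)$ provides a Dirac
structure $B_1\subset\f d\times\T F_1$ complementary to $\f h\times TF_1$, with transverse part $Q$
and with $\dim F_1\le\dim V+n$. Let $F=F_1\oplus\f h$. Let $\sigma$ be the projection $F\to\f h$,
regarded as a section of $\f d\times\T F$, and put
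\[
B_2=e^{\ad\sigma}(B_1\times T\f h).
\]
Since $\sigma$ is a section of the Dirac structure $\f h\times TF$, its flow preserves
$\f h\times TF$. Therefore
\[
B_2\cap(\f h\times TF)=e^{\ad\sigma}(T\f h).
\]
The fibre of this bundle at $o$ is $\{\partial_\xi-\xi:\xi\in\f h\}$. Near $o$ it therefore has
the form $\{\xi+\xi_F:\xi\in\f h\}$, for certain vector fields $\xi_F$ depending linearly on $\xi$.

Suppose that $x+Y\in B_2$ with $x\in\f g$ and $Y\in TF$. Pairing with $\xi+\xi_F$ gives
$\la x,\xi\ra=0$ for all $\xi\in\f h$, so $x=0$. Then $Y$ lies in $B_2\cap(\f h\times TF)$, so
$Y=0$. Thus $B_2$ is complementary to $\f g\times TF$, and it is the graph of some $\Lambda$ over
$\f h\times T^*F$. Since $B_2$ contains each $\xi+\xi_F$, we have $\tau=0$.

This Lie bialgebroid has transverse datum $(\f d,\f g,Q,k')$ for some $k'$. From
$\dim F\le\dim V+2n$ and (\ref{eq:dim}) we get $k'\le n$. Its product with the symplectic space
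$\R^{2(k+n-k')}$ still has $\tau=0$, and has datum $(\f d,\f g,Q,k+n)$. Theorem \ref{thm:main} now
gives (2).
\end{proof}

We close with two examples. The first shows that the obstruction in Theorem \ref{thm:Lu} does occur.

\begin{ex}
Let $\f d=\f{so}(3)\oplus\f{so}(3)$, with an invariant inner product on the first summand and its
negative on the second. The Lagrangian subalgebras are the graphs of rotations, and the isometric
automorphisms of $\f d$ form the group $SO(3)\times SO(3)$. We may take $\f l$ to be the diagonal.
The triple $(\f d,\f l,\f m)$ is then determined by the angle $\vartheta\in[0,\pi]$ of the rotation
whose graph is $\f m$. By Corollary \ref{cor:bitrans}, the germs with this $\f d$ and with both
anchors surjective are classified by the pairs $(\vartheta,k)$. The base has dimension $3+2k$ if
$\vartheta=0$, and $1+2k$ otherwise. Every rotation has an axis, so $\f l$ has no complementary
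Lagrangian subalgebra. Hence none of these germs comes from a Poisson action, even after
multiplication by a symplectic factor.
\end{ex}

The second example shows that the equivalence of transverse data must use the same isomorphism
$\theta$ for $P$ and for $Q$.

\begin{ex}
Let $Z=\R$ and $U=V=0$, and let $\f d_z=\R^2\oplus(\R^2)^*$ be abelian. Let $\f l=\R^2$, and let
$\f m_z$ be the graph of the $2$-form $z^j\,e^1\wedge e^2$, where $j\ge1$. Take $k=0$ and
$W=(\R^2)^*$. Formula (\ref{eq:closed}) gives a Lie bialgebroid over $\R^3$ with base Poisson
structure $\pm z^j\,\partial_{w_1}\wedge\partial_{w_2}$. Different values of $j$ therefore give
non-isomorphic germs. However, an isometry of $\f d$ depending smoothly on $z$ takes $\f m_z$ to
$\f l$. So each of the pairs $(E,A)$ and $(E,A^*)$ is independent of $j$ up to isomorphism, and so
are $(\f d_o,\f l_o,\f m_o)$ and $k$.
\end{ex}

\end{document}
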